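\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\kk}{\mathbf k}
\newcommand{\RR}{\mathbb R}
\newcommand{\gen}{\mathfrak g}
\newcommand{\ben}{\mathfrak b}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hPsi}{\widehat\Psi}
\newcommand{\Pc}{\mathcal P}
\newcommand{\vC}{\overrightarrow{C}}
\newcommand{\wA}{\widetilde A}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\slope}{slope}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{A short proof of the universality theorem\\ for the algebra of the infrared}
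\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\addtocounter{section}{-1}
\tableofcontents

\section{Introduction}

The theorem named in the title is the main result of the paper \cite{KKS} by Kapranov, Kontsevich and Soibelman. The purpose of this note is to give it a short proof.

That paper recasts the web formalism of Gaiotto, Moore and Witten \cite{GMW} in terms of convex polygons. A finite set $A\subset\RR^2$, equipped with dg-algebras $S_i$ at its points and bimodules $N_{ij}$ on its edges, gives an $L_\infty$-algebra $\gen$ of polygons. An extra point $\infty$ gives a triangular dg-algebra $R$, and an $L_\infty$-morphism $\psi$ from $\gen$ to Hochschild cochains. The Universality Theorem \cite[\S12]{KKS} asserts that $\psi$ is a quasi-isomorphism onto the ordered Hochschild complex $\vC$ of $R$.

The original proof classifies the coarse subdivisions with one finite cell, so as to write out the linear part of $\psi$. It then rewrites $\vC$ in terms of closed paths and filters it by the length of their ``handles''. Finally it splits the graded pieces into cochain complexes of simplices, treating the zeroth piece and the higher ones separately.

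We use instead a map in the opposite direction: \emph{restrict a cochain to concave paths}. A comparison of slopes shows that this is a chain map. Its kernel has the form $U\oplus DU$, where $D$ is the differential, because one block of $D$ is a triangular matrix with invertible diagonal. Its composite with the linear part of $\psi$ involves one subdivision for each polygon, and is the identity up to orientations. That is the entire argument. It needs no finiteness, projectivity or duality assumptions on the coefficients.

\medskip

The statement printed in \cite{KKS} needs two amendments. Example \ref{ex} shows that it is false without them, already for three points.

First, each edge of $A$ contributes to the cohomology of $\vC$. One must therefore either count edges as 2-gons in $\gen$, or keep only the cochains of positive area. We prove both versions. The second is due to Li \cite{Li}, who obtained it for $S_i=\kk$ and finite-dimensional $N_{ij}$ in his work on elliptic curves.

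Second, the coefficient space of a polygon is defined in \cite{KKS} as a cyclic tensor product, and in the course of the proof it is identified with a space of bimodule maps. This identification is valid when the $S_i$ carry non-degenerate traces, for instance when $S_i=\kk$, but not in general. We work with bimodule maps, for which the theorem holds with arbitrary coefficients. We then deduce exactly when it holds for cyclic products.

\medskip

Several ideas used here have earlier sources. For $S_i=\kk$ the algebra $R$ has quadratic monomial relations, and concave paths index the generators of its Koszul resolution in the sense of Priddy \cite{Pr} and Bardzell \cite{Ba}. Khan and Moore \cite{KM} relate the Koszul dual algebras of two opposite half-planes to Hochschild cohomology in the web formalism. Our pairing of terms at the first convex corner is of the kind used in Brown's collapsing schemes \cite{Br} and in algebraic Morse theory \cite{Sk}. Cancellation at convex corners also underlies the simplices of \cite{KKS}. No result of these theories is needed below.

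\medskip

Section \ref{sec:rem} defines the objects which enter the theorem. Section \ref{sec:univ} contains the statement and the whole proof. Section \ref{sec:comp} is the dictionary with the cyclic tensor products of \cite{KKS}, and ends with the counterexample.

\section{Reminder on polygons and their algebras.}\label{sec:rem}

We work over a field $\kk$ of characteristic $0$, with cohomological gradings and the Koszul sign rule. Apart from the two amendments, the construction is that of \cite[\S\S2--10]{KKS}.

\step{A. Paths and polygons.}
Let $A\subset\RR^2$ be finite, and let $\infty\in\RR^2$ lie outside $\Conv(A)$. We assume that no three points of $\wA=A\cup\{\infty\}$ are collinear. A \emph{polygon} is a 2-dimensional convex polygon with vertices in $\wA$. It is \emph{infinite} if $\infty$ is one of its vertices, and \emph{finite} otherwise. Words such as ``left'', ``above'' and ``slope'' refer to a projective chart containing $\Conv(A)$, in which the lines through $\infty$ are vertical and $\infty$ is at the top. We order $A$ from left to right.

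A \emph{path} is a broken line with vertices $i_0<\dots<i_r$ in $A$, where $r\geq1$. An intermediate vertex is a \emph{convex corner} if the slope increases there, and a \emph{concave corner} if it decreases. A path is \emph{convex}, resp.\ \emph{concave}, if all its corners are. A single edge is both.

The infinite polygons are the $P_\mu=\Conv(\mu\cup\{\infty\})$, for convex paths $\mu$. A finite polygon $Q$ has a concave upper boundary $\eta=\partial_+Q$ and a convex lower boundary $\mu=\partial_-Q$. Conversely, a concave path lies above its chord and a convex path lies below it. So every pair $(\eta,\mu)$ of a concave and a convex path with the same ends bounds a finite polygon, unless both are a single edge $e$. We call the pairs $(e,e)$ \emph{2-gons}.

\step{B. Coefficients.}
Fix unital dg-algebras $S_i$ for $i\in A$, and dg-bimodules $N_{ij}$ over $(S_i,S_j)$ for $i<j$. Put $S=\prod S_i$. The symbol $\Hom$ without subscript denotes the complex of $S$-bimodule maps. For a path $\gamma=(i_0,\dots,i_r)$, an infinite polygon $P_\mu$ and a finite polygon $Q$, put
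\[
N_\gamma=N_{i_0i_1}\otimes_S\dots\otimes_SN_{i_{r-1}i_r},\quad
N_{P_\mu}=N_\mu,\quad
N_Q=\Hom(N_{\partial_+Q},N_{\partial_-Q}).
\]

A subdivision $\Pc$ of a polygon $P$ into polygons, called its \emph{cells}, is \emph{regular} if the cells are the domains of linearity of a convex piecewise affine function. A regular subdivision has a composition map
\[
c_\Pc:\ \bigotimes_{P'\in\Pc}N_{P'}\lra N_P ,
\]
defined as follows. Let $P$ be infinite, with infinite cells $P_{\mu_1},\dots,P_{\mu_n}$ from left to right. First map $N_{\mu_1}\otimes_\kk\dots\otimes_\kk N_{\mu_n}$ to the tensor product over $S$, which is $N_{\mu_1\cdots\mu_n}$. Then go through the finite cells from top to bottom. At the cell $Q$, an element $x\in N_Q$ acts by $1\otimes x\otimes1$, replacing the subpath $\partial_+Q$ by $\partial_-Q$. For finite $P$, the same procedure starts from $N_{\partial_+P}$ and produces a map to $N_{\partial_-P}$.

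Here ``from top to bottom'' means that each cell comes after those adjacent to it from above. To get such an order, list the cells by decreasing value at $\infty$ of the corresponding affine pieces of the convex function, as in a line shelling \cite{BM}. Two such orders differ by exchanges of consecutive cells acting on disjoint tensor factors. Hence $c_\Pc$ is independent of the order, and these maps are transitive under refinement.

\step{C. The operations.}
Let $\Sigma(P)$ be the secondary polytope of $\wA\cap P$ \cite[Ch.~7]{GKZ}. It has dimension $|\wA\cap P|-3$. A regular subdivision $\Pc$, with each cell marked by all the points of $\wA$ in it, determines a face of $\Sigma(P)$. The faces containing this one correspond to the regular coarsenings of $\Pc$. The face is a facet if and only if $\Pc$ is \emph{coarse}: the continuous functions affine on each cell form a 1-dimensional space modulo affine functions.

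The construction of \cite{KKS} presupposes that the face of $\Pc$ is the product $\prod_{P'\in\Pc}\Sigma(P')$, and we keep this assumption. It is a genericity condition on $\wA$, slightly stronger than the absence of collinear triples \cite[\S5.2]{KSS}. It is needed in order to define $\gen$ and $\psi$, and plays no other role here.

Let $o(P)$ be the orientation line of $\Sigma(P)$, placed in degree $\dim\Sigma(P)+1$. Put
\[
E_P=N_P\otimes o(P),\qquad E_\mu=E_{P_\mu},\qquad
\gen=\bigoplus_{Q\text{ finite}}E_Q,\qquad
R_\infty=\bigoplus_{\mu\text{ convex}}E_\mu .
\]
The differentials are those of the coefficients. For coarse $\Pc$, the boundary orientation of the facet gives an isomorphism of lines $\bigotimes o(P')\to o(P)$. Tensoring it with $c_\Pc$ gives an operation $m_\Pc:\bigotimes E_{P'}\to E_P$. We sum these operations in three groups.
\begin{enumerate}
\item[(1)] Subdivisions of finite polygons give the brackets of $\gen$.
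\item[(2)] Subdivisions with only infinite cells give the products of $R_\infty$.
\item[(3)] Subdivisions of infinite polygons with $p\geq1$ finite cells give a map $\psi_p$ from $\gen^{\otimes p}$ to the Hochschild complex $C^{\geq1}(R_\infty,R_\infty)[1]$. The infinite cells, from left to right, carry the arguments of the cochain.
\end{enumerate}
A composite of two operations corresponds to a facet of a facet of $\Sigma(P)$. A face of codimension 2 lies in two facets, which induce opposite orientations on it. By transitivity of the $c_\Pc$, the composites therefore cancel in pairs. These cancellations are the identities which make $\gen$ an $L_\infty$-algebra, $R_\infty$ an $A_\infty$-algebra and $\psi=(\psi_p)$ an $L_\infty$-morphism.

A subdivision in group (2) cuts $P_\mu$ along the rays from some corners of $\mu$ to $\infty$. A function can be bent independently along each ray, so the subdivision is coarse exactly when there is one cut. Thus $R_\infty$ is a dg-algebra, with the following product:
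\begin{equation}\label{eq:prod}
\begin{cases}
E_\mu\otimes_SE_{\mu'}\xrightarrow{\ \sim\ }E_{\mu\mu'}&\text{if $\mu\mu'$ is a convex path},\\
E_\mu\cdot E_{\mu'}=0&\text{otherwise}.
\end{cases}
\end{equation}
The triangular algebra is $R=S\oplus R_\infty$. We write $R_{ij}$ for the sum of the $E_\mu$ with $\mu$ going from $i$ to $j$.

\step{D. Adding the 2-gons.}
The coefficient spaces of the 2-gons form the dg-Lie algebra
\[
\ben=\bigoplus_{i<j}\Hom(N_{ij},N_{ij}).
\]
It acts on each $N_\gamma$ by the Leibniz rule, and on each $N_Q$ by commutators. All the $c_\Pc$ are equivariant, being built from compositions and tensor products. So $\ben$ acts by derivations on $\gen$ and on $R_\infty$, and $\psi$ is equivariant. Consequently $\psi$ extends to an $L_\infty$-morphism $\widehat\psi$ on the semi-direct product
\[
\hg=\ben\ltimes\gen .
\]
Here $\widehat\psi_1(b)$, for $b\in\ben$, is the derivation by which $b$ acts on $R_\infty$. The components $\widehat\psi_p$ with $p\geq2$ vanish as soon as one argument is in $\ben$.

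\section{The universality theorem.}\label{sec:univ}

The shifted ordered Hochschild complex of $R$, written $\vC^{\geq1}(R,R)[1]$ in \cite{KKS}, is
\[
\vC=\bigoplus_{n\geq1}\ \bigoplus_{i_0<\dots<i_n}
\Hom\bigl(R_{i_0i_1}\otimes_S\dots\otimes_SR_{i_{n-1}i_n},\,R_{i_0i_n}\bigr)[1-n].
\]
It consists of the cochains on $R_\infty$ which factor through a bimodule map $R_\infty^{\otimes_Sn}\to R_\infty$. This condition is preserved by the differential and by substitution of cochains, so $\vC$ is a dg-Lie subalgebra of $C^{\geq1}(R_\infty,R_\infty)[1]$.

Give $E_P$ the weight equal to the area of $P$ in the original plane, and give $\ben$ weight $0$. Since areas add up in a subdivision, all the operations of \S\ref{sec:rem} preserve weight. In particular, $\vC$ is graded by the amount by which a cochain raises weight. Let $\vC_{>0}$ be its dg-Lie subalgebra of positive weight.

\begin{thm}\label{thm}
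Let the dg-algebras $S_i$ and the dg-bimodules $N_{ij}$ be arbitrary.

{\rm(a)} The morphism $\widehat\psi$ factors through an $L_\infty$-morphism $\hPsi:\hg\to\vC$, and $\hPsi$ is a quasi-isomorphism.

{\rm(b)} The morphism $\psi$ factors through an $L_\infty$-morphism $\Psi:\gen\to\vC_{>0}$, and $\Psi$ is a quasi-isomorphism.
\end{thm}

\noindent{\sl Proof of the theorem:}
The composition map of an infinite polygon first tensors the infinite cells over $S$, and then applies bimodule maps. The action of $\ben$ is also by bimodule maps. So every $\widehat\psi_p$ takes values in $\vC$, which gives $\hPsi$.

Part (b) follows from (a) by taking positive weights, because the part of $\hg$ of positive weight is $\gen$. It remains to show that the linear component $\hPsi_1$ is a quasi-isomorphism.

\step{A. Restriction to concave paths.}
A \emph{word} $w=(\mu_1|\dots|\mu_n)$ is a path cut into convex pieces $\mu_1,\dots,\mu_n$. Put $E_w=E_{\mu_1}\otimes_S\dots\otimes_SE_{\mu_n}$. A cochain $f\in\vC$ is a family of bimodule maps $f_w:E_w\to R_\infty$, one for each word. The differential is
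\begin{equation}\label{eq:D}
\begin{split}
(Df)(a_1,\dots,a_n)={}&(df)(a_1,\dots,a_n)+\sum_{\nu=1}^{n-1}\pm f(\dots,a_\nu a_{\nu+1},\dots)\\
&\pm a_1f(a_2,\dots,a_n)\pm f(a_1,\dots,a_{n-1})a_n .
\end{split}
\end{equation}
Here $d$ is induced by the differential of $R_\infty$ and acts on each $f_w$ separately. For $n=1$ only the first term is present. The signs will not matter.

A concave path $\eta=e_1\cdots e_n$ with edges $e_\nu$ carries exactly one word, namely $w(\eta)=(e_1|\dots|e_n)$. Let
\begin{equation}\label{eq:H}
H=\bigoplus_{(\eta,\mu)}\Hom(E_{w(\eta)},E_\mu)[1-n],
\end{equation}
with the differential $d$. The sum is over the pairs of a concave and a convex path with the same ends, that is, over the finite polygons and the 2-gons. Let $\pi:\vC\to H$ be the restriction of cochains to the words $w(\eta)$.

\begin{lem}\label{lem:chain}
The surjection $\pi$ is a morphism of complexes.
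\end{lem}

\noindent{\sl Proof:}
Evaluate \eqref{eq:D} on $w(\eta)$, with $n\geq2$. The products $a_\nu a_{\nu+1}$ vanish by \eqref{eq:prod}. The element $f(a_2,\dots,a_n)$ lies in the sum of the $E_\mu$, where $\mu$ is convex and has the same chord as the concave path $e_2\cdots e_n$. For such $\mu$,
\[
\slope(\text{first edge of }\mu)\leq\slope(\text{chord})\leq\slope(e_2)<\slope(e_1).
\]
So $e_1\mu$ is not convex, and $a_1f(a_2,\dots,a_n)=0$. The last term vanishes by the mirror image of this argument. Only $df$ remains. \qed

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.8]
\draw[thick] (0,0)--(1,1.2)--(2.2,1.5)--(3.4,.6)--(4.6,.8)--(5.6,1.9);
\foreach \x/\y in {0/0,1/1.2,2.2/1.5,5.6/1.9} \draw (\x,\y)--(\x,3);
\draw[dashed] (3.4,.6)--(3.4,3);
\node[below] at (3.4,.6){$v$};
\begin{scope}[xshift=8cm]
\draw[thick] (0,.6)--(1.2,1.6)--(3,1.8)--(4.6,.8)--(3.4,-.3)--(1.4,-.4)--cycle;
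\foreach \x/\y in {0/.6,1.2/1.6,3/1.8,4.6/.8} \draw (\x,\y)--(\x,3);
\node at (2.3,.7){$Q$};
\node at (2.1,2.05){$\eta$};
\node at (2.4,-.7){$\mu$};
\end{scope}
\end{tikzpicture}
\caption{Left: the dashed cut at the first convex corner distinguishes $w$ from $\overline w$. Right: the subdivision of $P_\mu$ used in Step C.}
\label{fig}
\end{figure}

\step{B. The kernel of $\pi$ is exact.}
Let $w$ be a word whose path is not concave, and let $v$ be the leftmost convex corner of that path. Call $w$ \emph{split} if it is cut at $v$, and \emph{unsplit} otherwise. Erasing the cut at $v$ is a bijection $w\mapsto\overline w$ from split to unsplit words, see Fig.~\ref{fig}. By \eqref{eq:prod}, multiplication across $v$ is an isomorphism $m_w:E_w\to E_{\overline w}$.

As a graded space, $\Ker\pi=X\oplus U$, where $X$ and $U$ consist of the cochains supported on split and on unsplit words respectively.

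\begin{lem}\label{lem:tri}
The component $U\to X$ of $D$ is bijective.
\end{lem}

\noindent{\sl Proof:}
Let $f\in U$, and evaluate \eqref{eq:D} on a split word $w$. The term $df$ vanishes, since $f_w=0$. A product across a cut other than $v$ is either zero or belongs to a word which is still split, so it contributes nothing. The last two terms involve $f$ only on paths with fewer edges. Therefore
\[
(Df)_w=\pm f_{\overline w}\circ m_w+(\text{terms involving $f$ on paths with fewer edges}).
\]
This is a finite triangular system with invertible diagonal. \qed

\medskip

By the lemma, $D$ is injective on $U$ and $\Ker\pi=U\oplus DU$. So $\Ker\pi$ is exact, and $\pi$ is a quasi-isomorphism.

\step{C. The composite $\pi\hPsi_1$ is an isomorphism.}
Let $Q$ be a finite polygon and $x\in E_Q$. Let $\eta=e_1\cdots e_n$ be concave. The $(\eta,\mu)$-component of $\pi\hPsi_1(x)$ can only come from a subdivision of $P_\mu$ into $Q$ and the triangles $P_{e_1},\dots,P_{e_n}$. These cells subdivide $P_\mu$ if and only if $Q$ is the polygon bounded by $\eta$ and $\mu$, see Fig.~\ref{fig}.

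In that case the subdivision is regular, since its cells are the projections of the lower faces of the pyramid with base $Q\times\{0\}$ and apex $(\infty,1)$. It is coarse, since a continuous function which is affine on each cell and zero on $Q$ is determined by its value at $\infty$. Its composition map is the evaluation
\[
\Hom(N_\eta,N_\mu)\otimes N_{e_1}\otimes\dots\otimes N_{e_n}\lra N_\mu .
\]
Hence $\pi\hPsi_1$ maps $E_Q$ onto the summand $(\eta,\mu)$ of \eqref{eq:H}, by the identity of $\Hom(N_\eta,N_\mu)$ tensored with an isomorphism of lines.

For $b\in\Hom(N_e,N_e)\subset\ben$, the cochain $\hPsi_1(b)$ has one argument. The only words $w(\eta)$ with one piece are the single edges. On these it acts by $b$ for the edge $e$, and by zero for the others. So $\pi\hPsi_1$ identifies the summand of $\ben$ labelled by $e$ with the summand $(e,e)$ of \eqref{eq:H}.

Thus $\pi\hPsi_1:\hg\to H$ is an isomorphism. Since $\pi$ is a quasi-isomorphism, so is $\hPsi_1$. This completes the proof of Theorem \ref{thm}. \qed

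\section{Comparison with Kapranov--Kontsevich--Soibelman.}\label{sec:comp}

\step{A. Cyclic tensor products.}
An extended system of coefficients in the sense of \cite[\S10]{KKS} has bimodules $N_{ij}$ for all $i\neq j$, finitely generated and projective as graded bimodules. It also has pairings
\[
\beta_{ij}:N_{ij}\otimes N_{ji}\to S_i\otimes S_j,
\]
symmetric in $i$ and $j$, which identify $N_{ji}$ with the dual bimodule of $N_{ij}$. Up to Koszul signs, $\beta(x\otimes y)=\sum s'\otimes s''$ implies $\beta(axb\otimes cyd)=\sum as'd\otimes cs''b$.

In place of $N_Q$ one takes the tensor product $N_Q^\cyc$ of the $N_{ij}$ over the $S_i$, counterclockwise around $\partial Q$. The composition maps apply $\beta$ along all inner edges of a subdivision which do not end at $\infty$.

At an inner vertex $v$, these contractions leave a product of elements of $S_v$, defined up to cyclic rotation. To make it a scalar one needs a \emph{trace} $t_v:S_v\to\kk$, that is, a morphism of complexes vanishing on graded commutators. This datum is not listed in \cite{KKS}. For $S_v=\kk$ it is the identity. We fix traces, and write $\gen^\cyc$ and $\psi^\cyc$ for the resulting $L_\infty$-algebra and morphism.

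Let $Q$ be a finite polygon or a 2-gon, with upper boundary $\eta=(i_0,\dots,i_r)$ and lower boundary $\mu$. Contraction along $\eta$ defines a map
\[
\kappa_Q:N_Q^\cyc\lra\Hom(N_\eta,N_\mu).
\]
Explicitly, take $z\in N_\mu$, $x_\nu\in N_{i_{\nu-1}i_\nu}$ and $y_\nu\in N_{i_\nu i_{\nu-1}}$, and write $\beta(x_\nu\otimes y_\nu)=\sum s'_\nu\otimes s''_\nu$. Then
\begin{equation}\label{eq:kappa}
\kappa_Q(z\otimes y_r\otimes\dots\otimes y_1)(x_1\otimes\dots\otimes x_r)
=\sum\pm\prod_{\nu=1}^{r-1}t_{i_\nu}(s''_\nu s'_{\nu+1})\cdot s'_1\,z\,s''_r .
\end{equation}

\begin{prop}\label{prop}
{\rm(a)} The maps $\kappa_Q$ define a strict $L_\infty$-morphism $\kappa:\gen^\cyc\to\gen$, and $\psi^\cyc=\psi\circ\kappa$.

{\rm(b)} For a 2-gon, $\kappa_Q$ is an isomorphism. If each $S_i$ is finite-dimensional and each form $t_i(ab)$ is non-degenerate, then all the $\kappa_Q$ are isomorphisms.
\end{prop}

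\noindent{\sl Proof:}
(a) Consider a regular subdivision of an infinite polygon. Each contracted edge lies in the upper boundary of exactly one finite cell. Each inner vertex is a corner of the upper boundary of exactly one finite cell, namely the cell directly below it. Group the pairings and traces by these cells, and apply the groups from top to bottom. By \eqref{eq:kappa}, the group belonging to a cell $Q$ with coefficient $x$ acts as $1\otimes\kappa_Q(x)\otimes1$. This is the definition of $c_\Pc$. For a subdivision of a finite polygon $P$ the same grouping applies, once we include the contraction along $\partial_+P$ which defines $\kappa_P$.

(b) Forget the differentials, and regard $N_\mu$ as a fixed bimodule. The source and target of $\kappa_Q$ are additive functors of each $N_{i_{\nu-1}i_\nu}$, and $\kappa_Q$ is natural. So we may assume that these bimodules are free of rank one. Put $V=S_{i_1}\otimes\dots\otimes S_{i_{r-1}}$. Then \eqref{eq:kappa} becomes the map
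\[
N_\mu\otimes V\lra\Hom_\kk(V,N_\mu)
\]
induced by the product of the forms $t_{i_\nu}(ab)$. It is bijective if $r=1$, and also if these forms are non-degenerate on finite-dimensional spaces. \qed

\begin{cor}
For any extended system of coefficients and any traces, $\psi^\cyc$ factors through $\Psi\circ\kappa:\gen^\cyc\to\vC_{>0}$. This morphism is a quasi-isomorphism if and only if $\kappa$ is one. If the $S_i$ are finite-dimensional with non-degenerate traces, in particular if all $S_i=\kk$, then both parts of Theorem \ref{thm} hold for the cyclic tensor products of \cite{KKS}. \qed
\end{cor}

\step{B. Necessity of the two amendments.}

\begin{ex}\label{ex}
Let $A=\{1<2<3\}$, with the point $2$ above the segment $[1,3]$. Let $T$ be a finite-dimensional graded algebra with zero differential. Put
\[
S_1=S_3=\kk,\quad S_2=T,\quad N_{12}=N_{21}=N_{23}=N_{32}=T,\quad N_{13}=N_{31}=\kk,
\]
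with the pairings given by multiplication. The only convex paths are the three edges, so the product in $R_\infty$ is zero. Directly from the definitions,
\[
\vC=\ben\oplus T^*[-1],\qquad \ben\simeq T\oplus T\oplus\kk,\qquad \gen^\cyc=T[-1],
\]
all with zero differential.

For $T=\kk$, the complex $\vC$ has dimension $4$ and $\gen^\cyc$ has dimension $1$. So the 2-gons must be either added to the source or removed from the target. They correspond to closed paths which run over a single edge twice, a case that escapes Step D of the proof in \cite{KKS}.

Now let $T$ be the path algebra of the quiver $\bullet\to\bullet$, with the arrow in degree $1$. This algebra is smooth and proper. The space $T[-1]$ is non-zero in degree $2$, while $T^*[-1]$ is not. So for any choice of traces the cyclic version fails, whether one adds the 2-gons or passes to positive area. In this example $\gen=T^*[-1]$, in agreement with Theorem \ref{thm}.
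\end{ex}

\end{document}
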